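\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\keywords{Fractional heat operator, master equation, extension problem, boundary Harnack
inequality, H\"older regularity, hypercontractivity}
\subjclass[2020]{Primary: 35R11, 35B65. Secondary: 31B25, 35K65, 60J45}

\begin{document}

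\title[The master equation in arbitrary open sets]{Boundary Harnack principle and H\"older
regularity of quotients for the master equation in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the boundary Harnack principle for
$$(\partial_t-\Delta)^su=0,\quad 0<s<1,$$
in every open subset of space-time, with constants independent of the set. We also show that
the quotient of two solutions is H\"older continuous up to the boundary, and that the same holds
for the quotient of a solution with H\"older right hand side by the torsion function.
The H\"older exponent depends neither on the set nor on the dimension. It is at least
$c_0(1-s)$ for an absolute constant $c_0>0$, it tends to $1$ as $s\to0$, and an example shows
that it cannot exceed $2(1-s)$. The exponent comes from a spectral gap for the extension problem
with an arbitrary moving Dirichlet set, which we obtain from Gaussian hypercontractivity
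and its reverse form.
\end{abstract}

\maketitle

\section{Introduction}

We study the boundary behavior of solutions to
\begin{equation}\label{eq:main}
H^su\equiv(\partial_t-\Delta)^su=f,\quad 0<s<1,
\end{equation}
in open subsets of $\R^{n+1}$, $n\geq1$, on which no regularity is imposed.

Stinga and Torrea \cite{ST} showed that \eqref{eq:main} is a master equation in the sense of
\cite{CS}. Namely,
$$H^su(t,x)=\int_0^\infty\int_{\R^n}\big(u(t,x)-u(t-\tau,x-z)\big)K_s(\tau,z)\,dz\,d\tau,$$
where $K_s=(4\pi)^{-n/2}|\Gamma(-s)|^{-1}k$ and
$$k(\tau,z)=\tau^{-n/2-1-s}e^{-|z|^2/(4\tau)}\quad\hbox{for}~\tau>0,\qquad
k(\tau,z)=0\quad\hbox{for}~\tau\leq0.$$
They, and independently Nystr\"om and Sande \cite{NS}, described $H^s$ through a local extension
problem. Both papers deduce from it boundary estimates in cylinders over Lipschitz domains.
The same geometry is treated for variable coefficients in \cite{BDS}. For recent interior
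results see \cite{GSX}.

Here we remove all assumptions on the domain. It may be disconnected, may move in time in any way,
and may have cusps and irregular boundary points. We also find the order of magnitude, uniformly
in $n$ and $s$, of the best H\"older exponent for quotients of solutions.

Let us fix the setting. For $P=(t,x)$ we write
$$\CC_\rho=(-\rho,\rho)\times B_\rho,\qquad Q_r(P)=(t-r^2,t+r^2)\times B_r(x).$$
Throughout the paper $D$ is \emph{any} open subset of $\CC_2$, and we consider
\begin{equation}\label{eq:problem}
\begin{cases}
H^su=f,&\hbox{in}~D,\\
u=0,&\hbox{in}~\CC_2\setminus D.
\end{cases}
\end{equation}
We always assume that $u$ is a Borel function on $(-\infty,2)\times\R^n$, locally bounded in
$\CC_2$, and integrable against $k(3-t,x)$. The last condition holds if $u\in L^2$ or
$u\in L^\infty$. Solutions are understood in the mean value sense of Definition \ref{def:solution},
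which allows for irregular boundary points. Distributional solutions that are continuous in
$\CC_2$ are solutions in this sense, see Lemma \ref{lem:continuous}.

The role usually played by a power of the distance to the boundary is taken by the
\emph{torsion function} $E$ of $D$. This is the solution to $H^sE=1$ in $D$ that vanishes in
$\R^{n+1}\setminus D$. It is positive in $D$ and bounded by a constant depending only on $s$.
We fix $0<\delta\leq1/10$ and measure the size of solutions with the tails
$$T_a(u)=\int_{-\infty}^{a-\delta}\int_{\R^n}|u(t,x)|\,k(a-t,x)\,dx\,dt,\qquad
T^+=T_{1+\delta},\quad T^-=T_{-1-\delta}.$$
Unless otherwise stated, $c$ and $C$ are positive constants depending only on $n$, $s$, $\delta$
and, when it appears, $\alpha$. They never depend on $D$.

We first recall the boundary Harnack inequality of \cite[Theorem~1.14]{ST}. If $\Omega$ is a
Lipschitz domain and $u\geq0$ solves $H^su=0$ in $(-2,2)\times\Omega$ and vanishes continuously on
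$(-2,2)\times(B_2\setminus\Omega)$, then $\sup_{\CC_1}u$ is bounded by a multiple of the value of $u$
at an interior point with time coordinate larger than $1$. The constant depends on the geometry
of $\Omega$. Our first result gives the rate at which solutions vanish, in every open set.

\begin{thm}[Boundary Harnack inequality]\label{thm:BHP}
Let $u$ and $v$ solve \eqref{eq:problem} with $f=0$, and suppose that $v\geq0$ in
$(-\infty,2)\times\R^n$. Then
$$|u|\leq C\,T^+(u)\,E\quad\hbox{and}\quad v\geq c\,T^-(v)\,E\quad\hbox{in}~D\cap\CC_1.$$
\end{thm}

\begin{cor}[Estimates with reference points]\label{cor:points}
Let $u,v\geq0$ solve \eqref{eq:problem} with $f=0$. Let $A^\pm=(t^\pm,x^\pm)$ be points such that
$t^+\geq1+2\delta$, $Q_\delta(A^+)\subset D$, $t^-\leq-1-2\delta$, $A^-\in\CC_{2-\delta}$ and
$v(A^-)>0$. Then
$$\sup_{\CC_1}u\leq Cu(A^+),\qquad\sup_{D\cap\CC_1}\frac{u}{v}\leq C\,\frac{u(A^+)}{v(A^-)}.$$
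\end{cor}

The first inequality is the estimate of \cite{ST} without the Lipschitz hypothesis.
For $s=1/2$ the extension problem is the heat equation in a slit domain. In that case an
inequality like the second one was proved by Petrosyan and Shi \cite{PS} for Lipschitz slits, and by
De Silva and Savin \cite[Theorem~1.4]{DS} for arbitrary closed slits.

We turn to the regularity of quotients. Nystr\"om and Sande \cite{NS} obtain H\"older continuity of
quotients in Lipschitz cylinders, with an exponent that depends on $n$, $s$ and the domain.
For Lipschitz slits see also \cite{PS,TL}. The usual proof iterates a comparison like the one above.
It needs a backward Harnack inequality to remove the time lag, and the exponent inherits the
dependence of all the constants involved. Our main result is proved in a different way. We denote by
$\|w\|_{C^{\alpha/2,\alpha}_{t,x}(A)}$ the sum of $\sup_A|w|$ and the $\alpha$-H\"older seminorm of $w$
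on $A$ for the distance $|t-t'|^{1/2}+|x-x'|$. The two points may lie in different components of $A$.

\begin{thm}[H\"older estimate up to the boundary]\label{thm:Holder}
There is an absolute constant $0<c_0<1$ with the following property. Let
\begin{equation}\label{eq:theta}
0<\alpha<\vartheta(s):=\max\{c_0(1-s),\,1-4s\}.
\end{equation}
If $u$ solves \eqref{eq:problem} with $f\in C^{\alpha/2,\alpha}_{t,x}(D)$, then
\begin{equation}\label{eq:Holder}
\Big\|\frac{u}{E}\Big\|_{C^{\alpha/2,\alpha}_{t,x}(D\cap\CC_{1/2})}
\leq C\big(T^+(u)+\|f\|_{C^{\alpha/2,\alpha}_{t,x}(D)}\big).
\end{equation}
\end{thm}

\begin{cor}[Quotients of solutions]\label{cor:quotient}
Let $u$ and $v$ solve \eqref{eq:problem} with $f=0$, where $v\geq0$ and $T^-(v)>0$.
For $\alpha$ as in \eqref{eq:theta},
$$\Big\|\frac{u}{v}\Big\|_{C^{\alpha/2,\alpha}_{t,x}(D\cap\CC_{1/2})}
\leq C\,\frac{T^+(u)\,T^+(v)}{T^-(v)^2}.$$
\end{cor}

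The order of the exponent cannot be improved.

\begin{thm}[Optimality]\label{thm:optimal}
Let $\alpha^*(n,s)$ be the supremum of the numbers $\alpha\in(0,1]$ for which \eqref{eq:Holder}
holds in every open set $D\subset\CC_2$. Then, for all $n\geq1$ and $0<s<1$,
$$\max\{c_0(1-s),\,1-4s\}\leq\alpha^*(n,s)\leq\min\{2(1-s),\,1\}.$$
For $s>1/2$ and $\alpha>2(1-s)$, Corollary \ref{cor:quotient} already fails for solutions that do not
depend on $t$.
\end{thm}

Next we recall the case of the fractional Laplacian. The boundary Harnack principle is due to Bogdan
\cite{Bogdan} in Lipschitz domains and to Song and Wu \cite{SW} in open sets.
Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} made the constant independent of the set and proved
that quotients have boundary limits. For more general operators see \cite{BKuK,RS}. In
\cite{RS} the quotient is shown to be H\"older continuous in Lipschitz domains, with an exponent
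depending on $n$, $s$ and the domain. To our knowledge, the dimension-free exponent is new also in
this setting.

\begin{cor}[Fractional Laplacian]\label{cor:elliptic}
Let $\Omega\subset B_2$ be open and put $\|u\|_*=\int_{\R^n}|u|(1+|x|)^{-n-2s}\,dx$. Suppose that
$u,v\in C(B_2)$ are $s$-harmonic in $\Omega$ and vanish in $B_2\setminus\Omega$, that $v\geq0$ in
$\R^n$, and that $\|u\|_*<\infty$, $0<\|v\|_*<\infty$. For $\alpha$ as in \eqref{eq:theta},
$$\|u/v\|_{C^\alpha(\Omega\cap B_{1/2})}\leq C\|u\|_*/\|v\|_*.$$
\end{cor}

\begin{rem}[Method]
We use the diffusion associated with the extension problem, which in the elliptic case goes back
to Molchanov and Ostrovskii \cite{MO}. Comparing solutions with an expected exit time, as in
Theorem \ref{thm:BHP}, is an idea of \cite{BKK}. For Theorem \ref{thm:Holder} we work in the
Gaussian spaces that underlie the frequency formulas of \cite{ST,BG}. We show that, from one scale
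to the next, a nonnegative solution either loses almost all of its $L^2$ norm or spreads over most of
a fixed layer away from $\{y=0\}$. This step uses the inequalities of Nelson \cite{Nelson} and Borell
\cite{Borell}. In the second case the positive and negative parts of a solution cancel on that layer,
as in Doeblin's classical argument for Markov chains. The layer has measure comparable to $1-s$,
which explains the exponent.
\end{rem}

\begin{rem}[What remains open]
We do not determine the exact value of $\alpha^*(n,s)$. The constant $c_0$ given by the proof is very
small. Only the exponent is independent of the dimension, not the constant $C$ in \eqref{eq:Holder}.
\end{rem}

The remaining sections contain the proofs.

\section{The extension problem and the notion of solution}\label{Section:extension}

Here we define solutions and collect the facts about the extension problem that we need.

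Let $\beta$ be Brownian motion in $\R^n$ with generator $\Delta$ and transition density $p_\tau$.
Let $Y$ be an independent Bessel process, reflected at $0$, with generator
$\partial_{yy}+\frac{1-2s}{y}\partial_y$, and let $\sigma_0$ be its first zero. We put $X=(\beta,Y)$.
The process $\X_\tau=(t-\tau,X_\tau)$, started at $(t,x,y)$, is the diffusion of the extension equation
$$\partial_tU=\Delta U+\tfrac{1-2s}{y}U_y+U_{yy}.$$
We identify $P\in\R^{n+1}$ with $(P,0)$. The following facts are classical, see
\cite{Bertoin,BS,DRVY,MO}.

\begin{enumerate}[(B1)]
\item With respect to $z^{1-2s}dz$, the transition densities $q_\tau$ of $Y$ and $q^0_\tau$ of $Y$
killed at $\sigma_0$ are
$$\frac{(yz)^s}{2\tau}e^{-(y^2+z^2)/(4\tau)}I_\nu\Big(\frac{yz}{2\tau}\Big),$$
with $\nu=-s$ and $\nu=s$, respectively. The power series of the Bessel function $I_\nu$ gives,
with absolute constants,
\begin{align}
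q_\tau(y,z)&\leq C\tau^{s-1}\big(1-s+(yz/\tau)^2\big)e^{-(y-z)^2/(4\tau)},\label{eq:qN}\\
c\,\frac{(yz)^{2s}}{\tau^{1+s}}e^{-(y^2+z^2)/(4\tau)}\leq q^0_\tau(y,z)
&\leq C\,\frac{(yz)^{2s}}{\tau^{1+s}}e^{-(y-z)^2/(4\tau)}.\label{eq:qD}
\end{align}
\item If $Y_0=y>0$, then $\sigma_0$ has the law of $y^2/(4\Gamma_s)$, where $\Gamma_s$ is a gamma variable
of shape $s$. Its density is $\frac{y^{2s}}{4^s\Gamma(s)}\tau^{-1-s}e^{-y^2/(4\tau)}$. If $Y_0=0$,
the first zero after a fixed time $\sigma>0$ has density
$\frac{\sin\pi s}{\pi}\,\sigma^s\tau^{-1}(\tau-\sigma)^{-s}$, $\tau>\sigma$.
\item Let $L$ be the local time of $Y$ at $0$, normalized so that its inverse $A_\ell$ is the
subordinator with Laplace exponent $\lambda^s$ when $Y_0=0$. The zero set of $Y$ is then the
closure of the range of $A$. The processes $Y_\tau^2-4(1-s)\tau$ and $Y^{2s}_\tau-a_sL_\tau$ are
martingales, for a certain constant $a_s>0$.
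\end{enumerate}

By (B2), the function $\Po u(t,x,y):=\EE\,u(\X_{\sigma_0})$ equals $u$ for $y=0$, and for $y>0$ it is
the Poisson integral of \cite[Theorem~1.7]{ST}:
\begin{equation}\label{eq:Poisson}
\Po u(t,x,y)=c_{n,s}\,y^{2s}\int_0^\infty\int_{\R^n}e^{-y^2/(4\tau)}k(\tau,z)u(t-\tau,x-z)\,dz\,d\tau.
\end{equation}
We will often use the following comparison:
\begin{equation}\label{eq:K}
k(\tau,z)\leq Ck(\tau',z')\quad\hbox{if}~\tau>0,~\tau+|z|\geq\tfrac\delta2,~
\tfrac\delta2\leq\tau'-\tau\leq5,~|z-z'|\leq5.
\end{equation}
Indeed, with $\varepsilon=\delta/4$ we have $k(\tau,z)\leq Ck(\tau+\varepsilon,z)$, and
$\frac{|z'|^2}{\tau'}\leq\frac{|z|^2}{\tau+\varepsilon}+\frac{|z-z'|^2}{\tau'-\tau-\varepsilon}$.

For a bounded open set $O\subset\R^{n+1}$ let
$$\zeta_O=\inf\{\tau\geq0:Y_\tau=0,~(t-\tau,\beta_\tau)\notin O\},\qquad\zeta=\zeta_D.$$
For a bounded Borel function $f$ on $D$ we define
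$$Gf(P)=\EE_P\int_0^\zeta f(\X_\tau)\,dL_\tau,\qquad E=G1.$$
Since $D\subset\CC_2$ we have $L_\zeta\leq L_4$. Hence $0<E\leq C$ in $D$, and
$|Gf|\leq\|f\|_{L^\infty}E$.

\begin{defn}[Solutions]\label{def:solution}
We say that $u$ solves \eqref{eq:problem} with $f=0$ if $u=0$ in $\CC_2\setminus D$ and
$u(P)=\EE_P\,u(\X_{\zeta_O})$ whenever $P\in O=D\cap\CC_\rho$, $\rho<2$. For bounded $f$, we say
that $u$ solves \eqref{eq:problem} if $u-Gf$ solves it with zero right hand side.
\end{defn}

\begin{lem}[Continuous solutions]\label{lem:continuous}
Let $f$ be bounded and continuous in $D$. If $u$ is continuous in $\CC_2$, vanishes in
$\CC_2\setminus D$ and satisfies $H^su=f$ in $D$ in the sense of distributions, then $u$ is a
solution in the sense of Definition \ref{def:solution}.
\end{lem}

\begin{proof}
Let $P\in O=D\cap\CC_\rho$. By (B3), $Z_\ell=\X_{A_\ell}$ is a L\'evy process with generator $-H^s$.
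Let $\ell_O$ be its exit time from $O$. Then $\zeta_O=A_{\ell_O}$ almost surely. Otherwise
$Z_{\ell-}\notin O$ at some jump time $\ell\leq\ell_O$, and this has probability zero by the
compensation formula, because $\int_0^{\ell_O}\one_{\{Z_{\ell-}\notin O\}}\,d\ell=0$.

Take $\chi\in C_c(\CC_2)$ equal to $1$ near $\overline{\CC_\rho}$, and put $w=\chi u$ and
$g=K_s*((1-\chi)u)$. By \eqref{eq:K}, $g$ is bounded and continuous on $\overline{\CC_\rho}$.
Also $H^sw=f+g$ in $O$. We apply Dynkin's formula to mollifications of $w$ in open sets $O'\Subset O$,
remove the mollification, and let $O'\uparrow O$. Since $w$ is continuous and $Z$ is quasi-left
continuous, we get
$$u(P)=\EE\,w(Z_{\ell_O})+\EE\int_0^{\ell_O}(f+g)(Z_\ell)\,d\ell.$$
By the Ikeda--Watanabe formula \cite{IW}, the integral of $g$ contributes
$\EE\,((1-\chi)u)(Z_{\ell_O})$. Thus $u(P)=\EE\,u(Z_{\ell_O})+\EE\int_0^{\ell_O}f(Z_\ell)\,d\ell$.
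By the strong Markov property $Gf$ satisfies the same identity, and we subtract.
\end{proof}

Let $Q\subset\R^{n+1}$ be a bounded open cylinder. We denote by $\Sol(Q)$ the linear space of Borel
functions $U$ on $\overline Q\times[0,\infty)$ such that
\begin{equation}\label{eq:S}
U(t,x,y)=\EE\big[U(\X_\sigma);\,\sigma<\zeta\big]
\end{equation}
for every starting point in $Q\times[0,\infty)$ and every stopping time $\sigma$, possibly randomized,
that does not exceed the exit time of $(t-\tau,\beta_\tau)$ from $Q$. There are two main examples.

First, if $u$ solves \eqref{eq:problem} with $f=0$, then $\Po u\in\Sol(Q)$ for every $Q\Subset\CC_2$.
To see this, take $\CC_\rho\supset\overline Q$ and $O=D\cap\CC_\rho$. The strong Markov property at
$\sigma_0$ gives $\Po u=\EE\,u(\X_{\zeta_O})$. We use it again at $\sigma$, and note that
$u(\X_{\zeta_O})=0$ if $\zeta_O\leq\sigma$.

Second, let
\begin{equation}\label{eq:V}
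V=\Po E+a_s^{-1}y^{2s}=\EE L_\zeta+a_s^{-1}y^{2s}.
\end{equation}
We have $\EE L_\zeta=\EE L_{\sigma\wedge\zeta}+\EE[\Po E(\X_\sigma);\sigma<\zeta]$ and, by (B3),
$y^{2s}=\EE[Y_\sigma^{2s};\sigma<\zeta]-a_s\EE L_{\sigma\wedge\zeta}$. Hence $V$ satisfies \eqref{eq:S}
for every bounded stopping time. Moreover,
\begin{equation}\label{eq:Vbounds}
V(P,0)=E(P),\qquad cy^{2s}\leq V\leq C(1+y^{2s}).
\end{equation}

\section{Boundary Harnack inequalities}\label{Section:BHP}

This section contains the proofs of Theorem \ref{thm:BHP} and Corollary \ref{cor:points}.
They rest on two lemmas. For $P=(t,x)$ let
$$\mathcal B_r(P)=[t-r^2,t]\times\overline{B_r(x)}\times[0,r].$$

\begin{lem}[Comparison in a box]\label{lem:box}
Let $U_1,U_2\in\Sol(Q)$ and $\mathcal B_r(P)\subset Q\times[0,\infty)$. If $|U_1|\leq1$ and
$U_2\geq(y/r)^{2s}$ in $\mathcal B_r(P)$, then
$$|U_1(P,0)|\leq\frac{2n+5}{4(1-s)}\,U_2(P,0).$$
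\end{lem}

\begin{proof}
Start $\X$ at $(P,0)$. Let $\sigma$ be the first time at which $\tau=r^2$, $|\beta_\tau-x|=r$ or
$Y_\tau=r$, and put $\sigma'=\sigma\wedge\zeta$. By optional stopping,
$\EE|\beta_{\sigma'}-x|^2=2n\EE\sigma'$ and $\EE Y_{\sigma'}^2=4(1-s)\EE\sigma'$. Therefore
$$|U_1(P,0)|\leq\PP(\sigma<\zeta)\leq r^{-2}\EE\big[\sigma'+|\beta_{\sigma'}-x|^2+Y^2_{\sigma'}\big]
\leq(2n+5)r^{-2}\EE\sigma'.$$
On the other hand, $(y/r)^{2s}\geq(y/r)^2$ in the box and $Y_\zeta=0$, so
$$U_2(P,0)\geq r^{-2}\EE\big[Y_\sigma^2;\sigma<\zeta\big]=r^{-2}\EE Y^2_{\sigma'}
=4(1-s)r^{-2}\EE\sigma'.\qedhere$$
\end{proof}

\begin{lem}[Tail estimates]\label{lem:tails}
Let $P=(t,x)\in\CC_2$, $|a|\leq2$ and $N(P)=\{(t-\tau,x+z):\tau>0,~\tau+|z|<\delta\}$.
\begin{enumerate}[$(1)$]
\item If $v\geq0$, $t\geq a+\delta/2$ and $y\leq\delta$, then $\Po v(P,y)\geq cy^{2s}T_a(v)$.
\item If $t\leq a-\delta$, then $|\Po u(P,y)|\leq\Po(|u|\one_{N(P)})(P,y)+Cy^{2s}T_a(u)$ for all $y>0$.
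\item If $t\leq a-\delta$, $P\in\CC_{2-\delta}$ and $u$ solves \eqref{eq:problem} with $f=0$, then
$|u(P)|\leq CT_a(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) follow from \eqref{eq:Poisson} and \eqref{eq:K}. In (1) we integrate only over times
smaller than $a-\delta$, where $e^{-y^2/(4\tau)}\geq1/2$.

For (3), let $\varrho$ be an independent random variable, uniform in $[\delta/8,\delta/4]$, and let
$\sigma$ be the exit time of $(\tau,\beta_\tau-x)$ from $[0,\varrho^2)\times B_\varrho$. For a fixed
radius, the exit distribution has a bounded density with respect to surface measure. Averaging in
$\varrho$, we see that $(\sigma,\beta_\sigma-x)$ has a bounded density $\psi$ in $\R^{n+1}$, supported
where $\sigma+|z|\leq\delta/2$. If $\sigma'$ is the first zero of $Y$ after $\sigma$, then \eqref{eq:S}
gives
$$|u(P)|\leq\EE|\Po u(\X_\sigma)|\leq\EE|u(\X_{\sigma'})|
=\iint\Pi(\tau,z)|u(t-\tau,x+z)|\,dz\,d\tau.$$
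Here, by (B2) and the independence of $Y$ and $(\sigma,\beta)$,
$$\Pi(\tau,z)=\frac{\sin\pi s}{\pi}\int_0^\tau\int_{\R^n}
\frac{\sigma^s\,p_{\tau-\sigma}(z-z')}{\tau(\tau-\sigma)^s}\,\psi(\sigma,z')\,dz'\,d\sigma.$$
It is enough to show that $\Pi(\tau,z)\leq Ck(a-t+\tau,x+z)$. If $\tau+|z|<\delta$, the right hand side
is bounded below, while $\Pi\leq s\|\psi\|_{L^\infty}$ by the Beta integral. If $\tau+|z|\geq\delta$,
the fraction in the integrand is at most $k(\tau-\sigma,z-z')$, and \eqref{eq:K} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BHP}]
Let $P\in D\cap\CC_1$. If $(P',y)\in\mathcal B_\delta(P)$, then
$N(P')\subset\CC_{2-\delta}\cap\{t<1\}$. By Lemma \ref{lem:tails},
$$|\Po u|\leq CT^+(u)\quad\hbox{and}\quad\Po v\geq cy^{2s}T^-(v)\quad\hbox{in}~\mathcal B_\delta(P).$$
In view of \eqref{eq:Vbounds}, we can apply Lemma \ref{lem:box} to multiples of the pairs
$(\Po u,V)$ and $(V,\Po v)$. This gives the two inequalities.
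\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:points}]
By Lemma \ref{lem:tails}(1), $\Po u\geq cy^{2s}T^+(u)$ in $\mathcal B_{\delta/2}(A^+)$. Lemma
\ref{lem:box} yields $u(A^+)\geq cT^+(u)E(A^+)$. Since $Q_\delta(A^+)\subset D$, we have $E(A^+)\geq c$.
By Lemma \ref{lem:tails}(3), $v(A^-)\leq CT^-(v)$. Now apply Theorem \ref{thm:BHP} and recall that
$E\leq C$.
\end{proof}

\section{A dimension-free spectral gap}\label{Section:gap}

The goal of this section is Proposition \ref{prop:gap}, which produces the exponent $\vartheta(s)$.
Here $\tau$ denotes backward time. Constants are \emph{absolute}, except for the dependence shown by
a subscript.

\subsection{The killed evolution}

Let $F$ be any relatively closed subset of $(0,\infty)\times\R^n\times\{0\}$. For $0<a\leq b$ and
$\xi=(x,y)$ define
$$S_{a,b}\Phi(\xi)=\EE\big[\Phi(X_b);~(\tau,X_\tau)\notin F~\hbox{for all}~\tau\in[a,b]~\big|~X_a=\xi\big].$$
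We write $S^0_{a,b}$ when $F=\emptyset$. Let $\mu_\tau=\gamma_\tau\otimes\nu_\tau$ be the law of $X_\tau$
when $X_0=0$. Thus $\gamma_\tau$ is Gaussian, $\mu_\tau$ is a dilation of $\mu_1$, and
\begin{equation}\label{eq:nu}
\nu_1(dy)=\frac{2^{2s-1}}{\Gamma(1-s)}y^{1-2s}e^{-y^2/4}\,dy,\qquad\nu_1([1,2])\geq c(1-s).
\end{equation}
The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu_\tau)$, at the time $\tau$ to
which the functions belong. We record three properties.

\begin{enumerate}[(S1)]
\item We have $S_{a,b}S_{b,b'}=S_{a,b'}$, and $0\leq S_{a,b}\Phi\leq S^0_{a,b}\Phi$ for $\Phi\geq0$.
In particular $S_{a,b}$ is a contraction from $L^2(\mu_b)$ to $L^2(\mu_a)$.
\item If $X_0=0$, the process $e^{-\theta/2}X_{e^\theta}$, $\theta\in\R$, is the stationary reversible
diffusion with Dirichlet form $\int|\nabla\phi|^2\,d\mu_1$. It is the product of an Ornstein--Uhlenbeck
process and a radial one, and its spectral gap is $1/2$. Up to dilations, $S^0_{a,b}$ is its semigroup
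at time $\log(b/a)$. By reversibility, the adjoint $S^*_{a,b}$ is, up to dilations, the operator
$S_{1/b,1/a}$ for the closed set $\{(1/\tau,\xi/\tau):(\tau,\xi)\in F\}$. Hence scale invariant
statements that hold for every $F$ also hold for the adjoints.
\item Let $h=(y^2/\tau)^s$. Then $\|h\|^2=16^s\Gamma(1+s)/\Gamma(1-s)\leq16$, and
$$S_{a,b}h\geq(a/b)^sh,\qquad S^*_{a,b}h\geq(a/b)^sh.$$
Indeed, $Y^{2s}$ is a martingale until the first zero of $Y$, and no killing occurs before that time.
\end{enumerate}

The Mehler operator $M_\rho$ with correlation $\rho$ satisfies, in Gaussian norms,
$\|M_\rho\phi\|_q\leq\|\phi\|_p$ if $1<p<q$ and $\rho^2\leq\frac{p-1}{q-1}$, see \cite{Nelson}.
For $\phi\geq0$ it satisfies $\|M_\rho\phi\|_q\geq\|\phi\|_p$ if $q<p<1$ and
$\rho^2\leq\frac{1-p}{1-q}$, see \cite{Borell}. As a map from functions on $(\R^n,\gamma_4)$ to
functions on $(\R^n,\gamma_1)$, the operator $e^{3\Delta}$ is $M_{1/2}$ up to a dilation. Therefore,
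for $\phi\geq0$,
\begin{equation}\label{eq:hyper}
\|e^{3\Delta}\phi\|_{L^2(\gamma_1)}\leq\|\phi\|_{L^{4/3}(\gamma_4)},\qquad
\int\frac{d\gamma_1}{e^{3\Delta}\phi}\leq\frac{1}{\|\phi\|_{L^{1/2}(\gamma_4)}}.
\end{equation}

\subsection{A Harnack inequality in the extension variable}

The point of the next lemma is that the constant does not depend on $s$.

\begin{lem}\label{lem:Harnack}
Let $\Phi\geq0$ and $\Phi_\tau=S_{\tau,9}\Phi$. For $x\in\R^n$, $1\leq y\leq2$ and $0<y_1\leq R$,
$$e^{3\Delta}[\Phi_4(\cdot,y_1)](x)\leq C_R\,\Phi_1(x,y).$$
\end{lem}

\begin{proof}
Put $\phi(\tau,z)=e^{(\tau-1)\Delta}[\Phi_\tau(\cdot,z)](x)$. We use two stopping times for $Y$.
For the first, start $Y$ at $y$ at time $1$, and stop at its first zero or at time $9$, whichever comes
first. For the second, start $Y$ at $y_1$ at time $4$, take an independent time $\theta$ uniform in
$[5,6]$, and stop at the first zero after $\theta$ or at time $9$, whichever comes first.
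Let $\omega$ and $\omega'$ be the corresponding laws of the pair (stopping time, position of $Y$).

Both times are independent of $\beta$, and no killing occurs before the first one. The strong Markov
property then gives
$$\Phi_1(x,y)=\int\phi\,d\omega,\qquad\phi(4,y_1)\leq\int\phi\,d\omega'.$$
So it suffices to prove that $\omega'\leq C_R\,\omega$. The measure $\omega'$ is carried by
$(5,9)\times\{0\}$ and $\{9\}\times(0,\infty)$. By \eqref{eq:qN}, for each value of $\theta$ the law of
$Y_\theta$ is bounded by
$$\mathfrak m(dz)=C_R\,(1-s+z^2)\,z^{1-2s}e^{-z^2/9}\,dz.$$
The total mass of $\mathfrak m$ is at most $C_R$, uniformly in $s$.

On $(5,9)\times\{0\}$, the density of $\omega$ is at least $cs$, by (B2). Integrating in $\theta$ first,
we see that the density of $\omega'$ is at most $\int\PP_z(\sigma_0\leq4)\,\mathfrak m(dz)$. By (B2) and
Markov's inequality,
$$\PP_z(\sigma_0\leq4)=\PP(\Gamma_s\geq z^2/16)\leq\frac{4\Gamma(s+1/2)}{z\,\Gamma(s)}\leq\frac{Cs}{z}.$$
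If $s\leq1/4$, then $\int z^{-1}\mathfrak m(dz)\leq C_R$, so the density of $\omega'$ is at most $C_Rs$.
If $s>1/4$, the same bound follows from the bound on the total mass.

On $\{9\}\times(0,\infty)$, the density of $\omega$ at $z'$ is at least $cz'e^{-z'^2/32}$, by
\eqref{eq:qD}. Since $3\leq9-\theta\leq4$, \eqref{eq:qD} also shows that the density of $\omega'$ is at
most
$$C_R\,z'\int_0^\infty z(1+z^2)e^{-z^2/9-(z-z')^2/16}\,dz\leq C_R\,z'e^{-z'^2/26}.$$
In the last step we used $z^2/10+(z-z')^2/16\geq z'^2/26$.
\end{proof}

\subsection{Decay or spreading}

\begin{lem}[Dichotomy]\label{lem:dichotomy}
Let $0<\eta<1$ and $0\leq\Phi\in L^2(\mu_{9a})$. If $\|S_{a,9a}\Phi\|\geq\eta\|\Phi\|$, then there is a set
$J\subset\R^n$ with $\gamma_a(J)\geq3/4$ such that
$$S_{a,9a}\Phi\geq c_\eta\|\Phi\|\quad\hbox{on}~J\times[\sqrt a,2\sqrt a].$$
The same holds for $S^*_{a/9,a}\Phi$, with $0\leq\Phi\in L^2(\mu_{a/9})$, up to null sets.
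\end{lem}

\begin{proof}
By (S2) and scaling, it is enough to treat $S_{1,9}$ with $\|\Phi\|=1$. Let $\Phi_\tau=S_{\tau,9}\Phi$ and
$$n_p(y)=\|\Phi_4(\cdot,y)\|_{L^p(\gamma_4)},\qquad\hbox{so that}\quad\int n_2^2\,d\nu_4\leq1.$$
We have $\Phi_1\leq S^0_{1,4}\Phi_4$, and $S^0_{1,4}$ is the product of $e^{3\Delta}$ and a contraction in
the variable $y$. By \eqref{eq:hyper} and H\"older's inequality,
$$\eta^2\leq\|\Phi_1\|^2\leq\int n_{4/3}^2\,d\nu_4\leq\int n_1n_2\,d\nu_4
\leq\Big(\int n_1^2\,d\nu_4\Big)^{1/2}.$$

Next we discard large values of $y$. Integration by parts in \eqref{eq:nu} gives
$$\frac12\int y^2\phi^2\,d\mu_1=(2-2s)\int\phi^2\,d\mu_1+2\int y\phi\,\partial_y\phi\,d\mu_1.$$
Hence $\int y^2\phi^2\,d\mu_1\leq8\|\phi\|^2+16\|\partial_y\phi\|^2$. By (S2) and the spectral theorem,
the Dirichlet energy of the rescaled function $S^0_{4,9}\Phi$ is at most an absolute constant. Since
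$\Phi_4\leq S^0_{4,9}\Phi$, we get $\int y^2n_2^2\,d\nu_4\leq C$. As $n_1\leq n_2$, there is $R$, depending
only on $\eta$, such that
$$\int_0^Rn_1^2\,d\nu_4\geq\frac{\eta^4}{2}\geq\frac{\eta^4}{4}\int(n_2^2+1)\,d\nu_4.$$
Thus there is $y_1\in(0,R]$ for which $n_2(y_1)<\infty$ and
$n_1(y_1)\geq\frac{\eta^2}{2}\max\{n_2(y_1),1\}$. By H\"older's inequality,
$$n_{1/2}(y_1)\geq\frac{n_1(y_1)^3}{n_2(y_1)^2}\geq\frac{\eta^6}{8}.$$
By the second inequality in \eqref{eq:hyper} and Markov's inequality, the set
$$J=\big\{x:e^{3\Delta}[\Phi_4(\cdot,y_1)](x)\geq\eta^6/32\big\}$$
has $\gamma_1(J)\geq3/4$. Lemma \ref{lem:Harnack} finishes the proof.
\end{proof}

\subsection{The contraction estimate}

\begin{prop}[Spectral gap]\label{prop:gap}
There is an absolute constant $0<c_0<1$ such that the following holds, with $\vartheta=\vartheta(s)$ as in
\eqref{eq:theta}. Let $b=9^ma$, where $m\geq1$ is an integer. Let $\Phi,\Psi\in L^2(\mu_b)$ satisfy
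$|\Phi|\leq\Psi$ and $\langle\Psi,h\rangle\geq\kappa\|\Psi\|>0$, with $0<\kappa\leq1$. Then there is
$\lambda\in[-1,1]$ such that
$$\|S_{a,b}(\Phi-\lambda\Psi)\|_{L^1(\mu_a)}\leq C_s\,\kappa^{-2}\,3^{-\vartheta m}\,\|S_{a,b}\Psi\|.$$
\end{prop}

\begin{proof}
Put $\Phi_0=S_{a,b}\Phi$ and $\Psi_0=S_{a,b}\Psi$. Then $|\Phi_0|\leq\Psi_0$ and, by (S3),
\begin{equation}\label{eq:growth}
4\|\Psi_0\|\geq\langle\Psi_0,h\rangle\geq9^{-sm}\kappa\|\Psi\|.
\end{equation}
We treat the two exponents in \eqref{eq:theta} separately.

\smallskip
\noindent\emph{The exponent $c_0(1-s)$.} The estimate is trivial for bounded $m$, so we may assume that
$m\geq8$ is large depending on $s$. Let $S_j=S_{9^ja,9^{j+1}a}$ and define
$$g_0=1+h,\quad g_{j+1}=S_j^*g_j,\qquad
\lambda=\frac{\langle g_0,\Phi_0\rangle}{\langle g_0,\Psi_0\rangle},\qquad
w_m=\Phi-\lambda\Psi,\quad w_j=S_jw_{j+1}.$$
Then $|\lambda|\leq1$, $\|g_0\|\leq5$, and $\langle g_j,w_j\rangle=0$ for all $j$. So we can set
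$$N_j=\langle g_j,w_j^+\rangle=\langle g_j,w_j^-\rangle.$$
We have $\|w_0\|_{L^1(\mu_a)}\leq2N_0$ and $N_m\leq2\langle g_m,\Psi\rangle=2\langle g_0,\Psi_0\rangle
\leq10\|\Psi_0\|$. With $o_j=\min\{S_jw^+_{j+1},S_jw^-_{j+1}\}\geq0$,
\begin{equation}\label{eq:overlap}
w_j^\pm=S_jw_{j+1}^\pm-o_j,\qquad N_j=N_{j+1}-\langle g_j,o_j\rangle.
\end{equation}
In particular $\|w_j^\pm\|\leq\|S_jw^\pm_{j+1}\|\leq\|w^\pm_{j+1}\|$. Fix $\eta=9^{-8}$ and let
\begin{align*}
I_0&=\{1\leq j\leq m:\|g_j\|<\eta\|g_{j-1}\|\},\\
I_\pm&=\{0\leq j<m:\|S_jw^\pm_{j+1}\|<\eta\|w^\pm_{j+1}\|\}.
\end{align*}
By (S1) and (S3), $9^{-m}\|h\|\leq\|g_m\|\leq5\eta^{|I_0|}$. Hence $|I_0|\leq m/8+C_s\leq m/4$.

Suppose that $|I_+|\geq m/4$. Then, by \eqref{eq:growth},
$$N_0\leq5\|w_0^+\|\leq10\,\eta^{m/4}\|\Psi\|\leq40\,\kappa^{-1}9^{-m}\|\Psi_0\|,$$
which is more than we need. The case $|I_-|\geq m/4$ is the same.

Otherwise, at least $m-1-3m/4\geq m/8$ indices $1\leq j\leq m-1$ belong to none of the three sets.
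For such $j$, Lemma \ref{lem:dichotomy} applies to $g_j=S^*_{j-1}g_{j-1}$ and to both functions
$S_jw^\pm_{j+1}$. The three sets $J$ have an intersection of Gaussian measure at least $1/4$.
Using \eqref{eq:nu} and $\|g_{j-1}\|\geq\|g_{j+1}\|$, we obtain
$$\langle g_j,o_j\rangle\geq c_1(1-s)\,\|g_{j+1}\|\min\{\|w^+_{j+1}\|,\|w^-_{j+1}\|\}
\geq c_1(1-s)N_{j+1},$$
with an absolute constant $0<c_1<1$. By \eqref{eq:overlap},
$N_0\leq(1-c_1(1-s))^{m/8}N_m$. This is the desired estimate, with $c_0=c_1/(8\log3)$.

\smallskip
\noindent\emph{The exponent $1-4s$.} Write
$\|\Phi\wedge\Psi\|^2=\|\Phi\|^2\|\Psi\|^2-\langle\Phi,\Psi\rangle^2$. We claim that
\begin{equation}\label{eq:wedge}
\|\Phi_0\wedge\Psi_0\|\leq(a/b)^{1/2}\|\Phi\wedge\Psi\|.
\end{equation}
By (S2), the two largest singular values of $S^0_{\tau,\tau'}$ are $1$ and $(\tau/\tau')^{1/2}$. So
$S^0_{\tau,\tau'}$ multiplies $\|\Phi\wedge\Psi\|$ by at most $(\tau/\tau')^{1/2}$. Multiplication by an
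indicator function does not increase this quantity. Hence \eqref{eq:wedge} holds if the path is killed
only when it is at distance less than $\varepsilon$ from $F$ at one of the times $a+i2^{-N}(b-a)$,
$0\leq i\leq2^N$. We let $N\to\infty$ and then $\varepsilon\to0$. Since the paths are continuous and $F$ is
closed, these operators converge strongly to $S_{a,b}$, and the claim follows.

Now take $\lambda=\langle\Phi_0,\Psi_0\rangle/\|\Psi_0\|^2\in[-1,1]$. By \eqref{eq:wedge} and
\eqref{eq:growth},
$$\|\Phi_0-\lambda\Psi_0\|=\frac{\|\Phi_0\wedge\Psi_0\|}{\|\Psi_0\|}
\leq3^{-m}\frac{\|\Psi\|^2}{\|\Psi_0\|}\leq16\,\kappa^{-2}\,3^{-(1-4s)m}\|\Psi_0\|.\qedhere$$
\end{proof}

\section{H\"older estimates for quotients}\label{Section:Holder}

We now deduce Theorem \ref{thm:Holder} and Corollaries \ref{cor:quotient} and \ref{cor:elliptic}.
Constants depend again on $n$, $s$, $\delta$ and $\alpha$, and $V$ is the function in \eqref{eq:V}.

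\begin{prop}[Decay of the oscillation]\label{prop:osc}
Let $0<\alpha<\vartheta(s)$, $P_0\in\R^{n+1}$ and $0<r\leq R\leq1$. If $U\in\Sol(Q_R(P_0))$ and $|U|\leq V$
in $\overline{Q_R(P_0)}\times[0,\infty)$, then
$$\osc_{D\cap Q_r(P_0)}\frac{U(\cdot,0)}{E}\leq C\Big(\frac rR\Big)^\alpha.$$
\end{prop}

\begin{proof}
Since $|U(\cdot,0)|\leq E$, we may assume that $\Lambda=R/r$ is large. Translate so that
$P_0=(-2r^2,0)$, and use the backward time $\tau=-t$. Let
$$F=\{(\tau,x,0):\tau>0,~(-\tau,x)\notin D\},$$
and write $U_\tau=U(-\tau,\cdot)$, $V_\tau=V(-\tau,\cdot)$. Then $V_\tau=S_{\tau,\tau'}V_{\tau'}$ for
$0<\tau<\tau'$. For every $P\in Q_r(P_0)$, the box $\mathcal B_r(P)$ is contained in
$$\K=\{r^2\leq\tau\leq4r^2,~|x|\leq2r,~0\leq y\leq r\}.$$
Define $\varepsilon>0$ by $\alpha=(1-\varepsilon)\vartheta$. Put $a=9r^2$ and $b=9^ma$, where $m$ is the largest
integer such that $b\leq\Lambda^{-2\varepsilon}R^2$. Then
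\begin{equation}\label{eq:scales}
3^{-\vartheta m}\leq9\Lambda^{-\alpha},\qquad b/a\leq\Lambda^2,\qquad R^2/b\geq\Lambda^{2\varepsilon}.
\end{equation}

\smallskip
\noindent\emph{Step 1. Nondegeneracy of $V$.} Let $\tau_j=9^ja$, $d_j=\langle V_{\tau_j},h\rangle$, and let
$j_0\geq m$ be the index with $1\leq\tau_{j_0}<9$. We claim that, for some $\kappa=\kappa(n,s)\in(0,1]$,
\begin{equation}\label{eq:nondeg}
d_j\geq\kappa\|V_{\tau_j}\|,\quad0\leq j\leq j_0.
\end{equation}
For $j=j_0$ this follows from \eqref{eq:Vbounds}. We proceed by downward induction. By (S3),
$d_j\geq d_{j+1}/9$. If $\|V_{\tau_j}\|\leq\|V_{\tau_{j+1}}\|/9$, then \eqref{eq:nondeg} passes from $j+1$
to $j$ with the same $\kappa$. If not, Lemma \ref{lem:dichotomy} with $\eta=1/9$ and \eqref{eq:nu} give
$d_j\geq c(1-s)\|V_{\tau_{j+1}}\|\geq c(1-s)\|V_{\tau_j}\|$. This proves the claim. As a consequence,
\begin{equation}\label{eq:doubling}
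\|V_b\|\leq\kappa^{-1}d_m\leq\kappa^{-1}(b/a)\,d_0\leq C\Lambda^2\|V_a\|.
\end{equation}

Choose $M=M(n,s)$ such that $\|h\one_{\{|\xi|>Mr\}}\|_{L^2(\mu_a)}\leq\kappa/2$. By \eqref{eq:nondeg},
the integral of $V_ah$ over $\{|\xi|\leq Mr\}$ with respect to $\mu_a$ is at least $\frac\kappa2\|V_a\|$.
In the identity $V_\tau=S_{\tau,a}V_a$ we keep only the paths along which $Y$ does not vanish.
The lower bound in \eqref{eq:qD} then gives
\begin{equation}\label{eq:lower}
V\geq c\,(y/r)^{2s}\|V_a\|\quad\hbox{in}~\K.
\end{equation}

\smallskip
\noindent\emph{Step 2. Localization.} Start $X$ from a point of $\K$. The time left until $a$ is between
$5r^2$ and $8r^2$. By \eqref{eq:qN} and the formula for the heat kernel, the law of $X_a$ is at most
$C\mu_a$. By the Markov property, the law of $X_b$ is at most $C\mu_b$.

Let $\Phi=U_b\one_{\{|x|<R\}}$ and $\widetilde U_\tau=S_{\tau,b}\Phi$, so that $|\widetilde U|\leq V$.
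Let $\sigma$ be the first time at which $|\beta|=R$. We measure $\sigma$ and the killing time $\zeta$ on the
$\tau$ axis. Both $U$ and $\widetilde U$ satisfy \eqref{eq:S} with the stopping time $\sigma\wedge b$, and
their final values agree if $\sigma>b$. Therefore, in $\K$,
\begin{align*}
|U-\widetilde U|&\leq2\,\EE\big[V_\sigma(X_\sigma);\,\sigma\leq b,~\sigma<\zeta\big]
\leq2\,\EE\big[V_b(X_b);\,\sigma\leq b\big]\\
&\leq C\|V_b\|\,\PP(\sigma\leq b)^{1/2}\leq C\Lambda^2e^{-c\Lambda^{2\varepsilon}}\|V_a\|
\leq C\Lambda^{-\alpha}\|V_a\|.
\end{align*}
Here we used the Gaussian tail of the maximum of $\beta$, together with \eqref{eq:scales} and
\eqref{eq:doubling}.

\smallskip
\noindent\emph{Step 3. Conclusion.} By \eqref{eq:nondeg}, Proposition \ref{prop:gap} applies to $\Phi$ and
$\Psi=V_b$. It gives $\lambda$ such that
$$\sup_\K|\widetilde U-\lambda V|\leq C\|\widetilde U_a-\lambda V_a\|_{L^1(\mu_a)}
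\leq C\Lambda^{-\alpha}\|V_a\|.$$
With Step 2, we get $|U-\lambda V|\leq C\Lambda^{-\alpha}\|V_a\|$ in $\K$. In view of \eqref{eq:lower},
Lemma \ref{lem:box} applies to multiples of $U-\lambda V$ and $V$. It shows that
$|U(P,0)-\lambda E(P)|\leq C\Lambda^{-\alpha}E(P)$ for every $P\in Q_r(P_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Holder}]
Write $u=u_0+Gf$, where $u_0$ solves \eqref{eq:problem} with zero right hand side. Since
$T^+(u_0)\leq T^+(u)+C\|f\|_{L^\infty}$, we can treat the two terms separately. Both quotients by $E$ obey
the required $L^\infty$ bound, by Theorem \ref{thm:BHP} and the inequality $|Gf|\leq\|f\|_{L^\infty}E$.
It remains to bound their oscillation over $D\cap Q_r(P_0)$, for $P_0\in D\cap\CC_{1/2}$ and $r\leq1/4$.

If $P\in\overline{\CC_{3/4}}$, then $N(P)\subset\CC_1$. Theorem \ref{thm:BHP} and Lemma
\ref{lem:tails}(2) give
$$|\Po u_0|\leq CT^+(u_0)(\Po E+y^{2s})\leq CT^+(u_0)V\quad\hbox{in}~\overline{\CC_{3/4}}\times[0,\infty).$$
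By Proposition \ref{prop:osc} with $R=1/4$, the oscillation of $u_0/E$ is at most $CT^+(u_0)r^\alpha$.

For $Gf$, normalize $\|f\|_{C^{\alpha/2,\alpha}_{t,x}(D)}=1$ and let $r_j=2^{-j}$. We write
$f=f(P_0)+\sum_{j\geq0}f_j$. Here $f_0$ is the restriction of $f-f(P_0)$ to $D\setminus Q_{r_1}(P_0)$, and
$f_j$, $j\geq1$, is its restriction to $D\cap Q_{r_j}(P_0)\setminus Q_{r_{j+1}}(P_0)$. Then
$|f_j|\leq Cr_j^\alpha$, and the functions
$$U_j=\EE\int_0^\zeta f_j(\X_\tau)\,dL_\tau$$
satisfy $|U_j|\leq Cr_j^\alpha V$. Since $f_j$ vanishes in $Q_{r_{j+1}}(P_0)$, we have
$U_j\in\Sol(Q_{r_{j+1}}(P_0))$. Now $Gf/E=f(P_0)+\sum_jU_j(\cdot,0)/E$. Proposition \ref{prop:osc}, with
the exponent $\alpha'=(\alpha+\vartheta)/2>\alpha$, yields
$$\osc_{D\cap Q_r(P_0)}\frac{Gf}{E}\leq C\sum_{j\geq0}r_j^\alpha\min\big\{1,(r/r_j)^{\alpha'}\big\}
\leq Cr^\alpha.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quotient}]
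Write $u/v=(u/E)/(v/E)$. Theorem \ref{thm:Holder} bounds the H\"older norms of $u/E$ and $v/E$, and
Theorem \ref{thm:BHP} gives $cT^-(v)\leq v/E\leq CT^+(v)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:elliptic}]
On functions that do not depend on $t$, the operator $H^s$ is $(-\Delta)^s$, see
\cite[Corollary~1.4]{ST}. Also $\int_\delta^\infty k(\tau,x)\,d\tau$ is comparable to $(1+|x|)^{-n-2s}$,
so $T^\pm(u)$ are comparable to $\|u\|_*$. Apply Lemma \ref{lem:continuous} and Corollary
\ref{cor:quotient} with $D=(-2,2)\times\Omega$.
\end{proof}

\section{Optimality of the exponent}\label{Section:optimal}

We finish with the example behind Theorem \ref{thm:optimal}.

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
The lower bound is Theorem \ref{thm:Holder}. The upper bound needs a proof only for $s>1/2$. Let
$$D=\CC_2\cap\{x_n\neq0\},\qquad u(t,x)=x_n,\qquad v(t,x)=|x_n|^{2s-1}.$$
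As $2s>1$, both functions are continuous, vanish on $\{x_n=0\}$, and are integrable against $k(3-t,x)$.
The function $u$ is $s$-harmonic because it is linear. The function $v$ is a multiple of the fundamental
solution of the fractional Laplacian in the variable $x_n$, so it is $s$-harmonic where $x_n\neq0$.
By Lemma \ref{lem:continuous}, both solve \eqref{eq:problem} with $f=0$.

If \eqref{eq:Holder} held for some $\alpha$, the proof of Corollary \ref{cor:quotient} would give
$u/v\in C^{\alpha/2,\alpha}_{t,x}(D\cap\CC_{1/2})$. But
$$\frac{u}{v}=\operatorname{sign}(x_n)\,|x_n|^{2-2s},$$
and so $\alpha\leq2(1-s)$.
\end{proof}

\end{document}
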